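\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\DD}{{\mathfrak D}}
\newcommand{\II}{{\mathfrak I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Regularity of global attractors]
{A shorter route to the regularity of global attractors}
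\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the theorem of Conti and Pata on regular exponentially attracting
sets to one inequality: the distance from a suitable ball is contracted by
the semigroup at a fixed time. We then give a new proof of the optimal
regularity of the attractor of
$$u_{tt}-\Delta u_t-\Delta u+\varphi(u)=f$$
with $\varphi$ of critical growth. The nonlinearity is cut at a level which
solves a scalar linear ODE. This yields an exponentially attracting ball of
$H^2\times H^1$ directly, with no fractional spaces and no bootstrap.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $S(t)$ be a semigroup on a Banach space $\HH$. A bounded set $\B_0$ is
{\it absorbing} if every bounded $\B\subset\HH$ has an {\it entering time}
$t_\B\geq0$, after which $S(t)\B$ stays in $\B_0$. A set $\C$ is
{\it attracting} if, for every such $\B$, the quantity
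$$\dist_\HH(S(t)\B,\C)=\sup_{x\in\B}\,\inf_{z\in\C}\|S(t)x-z\|_\HH$$
vanishes as $t\to\infty$. The {\it global attractor} $\A$ is the compact
attracting set with $S(t)\A=\A$ for all $t\geq0$; see \cite{BV,HAL,TEM} for
the general theory. By invariance, $\A$ lies in every closed attracting set.
So, to show that $\A$ is bounded in a smaller space $\V$, one looks for an
attracting ball of $\V$.

The usual method splits each trajectory into a decaying part and a part
which is bounded in $\V$. In critical problems the second bound tends to
grow with time. Conti and Pata \cite{CP} discovered that this growth is
harmless if the splitting can be restarted from any decomposition of the
initial datum. Their main theorem then provides a ball of $\V$ which attracts
at an exponential rate. Its proof builds two sequences of vectors along each
discrete orbit, estimates them by induction, and finally enlarges the ball to
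cover the intermediate times.

Our first purpose is to shorten this proof (Sections~2 and~3). The mechanism
is still the one found in \cite{CP}: the regular component preserves a ball,
while the other one contracts. But a single number, the distance from that
ball, can replace the two sequences. Besides, the intermediate times need no
estimate if the fractional part of the time is spent {\it first}, inside the
absorbing set. As a result, the ball need not be enlarged, and exponential
attraction follows from hypotheses at one time only.

Our second purpose concerns the application made in \cite{CP}, to the
strongly damped wave equation with a quintic nonlinearity (Section~4). Here
the argument is a different one. The attractor was constructed in
\cite{CC,PS}, and its regularity was obtained in \cite{PZsdwe} when
$\varphi'$ is bounded below (see \cite{KZ} for faster growth). Without this
restriction, one may follow the scheme of \cite{ZEL}, as in \cite{YS}, or
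the proof in \cite{CP}, which is the simplest we know of. The latter starts
from a nonlinear splitting and a fractional estimate proved in \cite{PS}. It
performs a second splitting, applies the abstract theorem in
$H^{5/4}\times H^{1/4}$, and bootstraps. The exponential rate further
requires the transitivity theorem of \cite{FGMZ}.

We use none of these steps, nor the existence of the attractor. We split the
solution once, into the solutions of two linear equations with constant
coefficients, forced by $\varphi(u)$ above and below a level $m(t)$.

\begin{remark}
Linear equations forced by the nonlinearity truncated at a fixed level were
used by Khanmamedov \cite[Section 5]{KH} to study trajectories on the
attractor. Testing with a truncation of the solution is a classical device
(see \cite{STA}), and the use of the dissipation integral to make a Gronwall
coefficient small on average is familiar from \cite{PZsdwe,ZEL}. The step we
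have not found elsewhere is the choice of the moving level $m(t)$, which
dominates the regular part of the splitting that it defines.
\end{remark}

\section{A Contraction Inequality}

\noindent
We keep the notation of \cite{CP}. The closed ball of radius $R$ about the
origin of a Banach space $X$ is $B_X(R)$. The class $\II$ consists of the
continuous increasing functions $\R^+\to\R^+$, and $\DD$ of the continuous
decreasing ones whose limit at infinity is less than $1$. Throughout,
$\B_0=B_\HH(R_0)$ for some $R_0>0$.

\begin{lemma}
\label{KEY}
Let $\C\subset\HH$ contain the origin, and let $a\in(0,1)$. Suppose that a
map $\Sigma:\B_0\to\B_0$ satisfies
\begin{equation}
\label{HYP}
\dist_\HH(\Sigma x,\C)\leq a\|x-z\|_\HH
\end{equation}
whenever $x\in\B_0$, $z\in\C$ and $x-z\in\B_0$. Then
\begin{equation}
\label{CONTR}
\dist_\HH(\Sigma x,\C)\leq a\,\dist_\HH(x,\C),\quad\forall x\in\B_0.
\end{equation}
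Consequently, $\dist_\HH(\Sigma^n\B_0,\C)\leq a^nR_0$ for all integers
$n\geq0$.
\end{lemma}

\begin{proof}
The point $z=0$ is allowed in \eqref{HYP}, and any $z\in\C$ which is not
allowed is farther from $x$ than $0$ is. Hence \eqref{CONTR} follows by
taking the infimum over $z$. Now iterate, starting from
$\dist_\HH(x,\C)\leq\|x\|_\HH\leq R_0$.
\end{proof}

\section{The Abstract Result}

\noindent
In this section $S(t)$ is a semigroup on $\HH$ for which $\B_0$ is
absorbing, and $\V$ is a Banach space embedded in $\HH$. The following is
\cite[Theorem 3.2]{CP}.

\begin{theorem}
\label{MAIN}
Let $\alpha,\beta\in\DD$ and $J\in\II$. Suppose that to each $x\in\B_0$
there correspond maps $V_x(t),U_x(t):\HH\to\HH$ such that, for all $t\geq0$,
\begin{itemize}
\item[(i)] $S(t)x=V_x(t)y+U_x(t)z$ whenever $y+z=x$;
\smallskip
\item[(ii)] $\|V_x(t)y\|_\HH\leq\alpha(t)\|y\|_\HH$ for all $y\in\B_0$;
\smallskip
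\item[(iii)] $\|U_x(t)z\|_\V\leq\beta(t)\|z\|_\V+J(t)$ for all $z\in\V$.
\end{itemize}
Then there are $\varrho,K,\omega>0$ for which
$$\dist_\HH(S(t)\B_0,B_\V(\varrho))\leq K\e^{-\omega t},\quad\forall t\geq0.$$
\end{theorem}

\begin{proof}
Fix $T>0$ and $a\in(0,1)$ with $T\geq t_{\B_0}$, $\alpha(T)\leq a$ and
$\beta(T)<1$. Take any positive $\varrho\geq J(T)/(1-\beta(T))$, and put
$\C=B_\V(\varrho)$. By (iii), $U_x(T)$ maps $\C$ into itself. Hence, for
$x,z$ as in Lemma~\ref{KEY}, (i) and (ii) give
$$\dist_\HH(S(T)x,\C)\leq\|V_x(T)(x-z)\|_\HH\leq a\|x-z\|_\HH,$$
and the lemma applies to $\Sigma=S(T)$. If $t\geq T$ and
$n=\lfloor t/T\rfloor-1$, then
$$S(t)\B_0=\Sigma^nS(t-nT)\B_0\subset\Sigma^n\B_0,$$
so that $\dist_\HH(S(t)\B_0,\C)\leq a^nR_0$. If $t<T$, then $U_x(t)0\in\C$,
so the same distance is at most $\alpha(0)R_0$. Both bounds are below
$(1+\alpha(0))R_0\,a^{t/T-2}$.
\end{proof}

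The remaining standing assumptions of \cite{CP} matter only for the
existence of the attractor.

\begin{corollary}
\label{COR}
Assume also that each $S(t)$ has closed graph, and that $\V$ is reflexive
and compactly embedded in $\HH$. Then the global attractor exists and is
contained in $B_\V(\varrho)$.
\end{corollary}

\begin{proof}
The attracting set $B_\V(\varrho)$ is compact in $\HH$, and a semigroup of
maps with closed graph which has a compact attracting set has a global
attractor \cite{PZ}.
\end{proof}

Apart from the initial interval $[0,T)$, the proof of Theorem~\ref{MAIN}
used (i)--(iii) at the time $T$ alone. Under such hypotheses,
\cite[Proposition 3.4]{CP} asserts the regularity of the attractor. We
obtain the exponential rate as well.

\begin{proposition}
Let $T>0$ satisfy $S(T)\B_0\subset\B_0$. Assume {\rm (i)--(iii)} for $t=T$
only, with numbers $a,b\in(0,1)$ and $j\geq0$ in place of
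$\alpha(T),\beta(T)$ and $J(T)$. Then, for every bounded $\B\subset\HH$,
$$\dist_\HH\big(S(t)\B,B_\V(\tfrac{j}{1-b})\big)
\leq R_0\,a^{\lfloor (t-t_\B)/T\rfloor},\quad\forall t\geq t_\B.$$
\end{proposition}

\begin{proof}
Lemma~\ref{KEY} applies as before, and $S(t)\B\subset S(T)^n\B_0$ for
$n=\lfloor (t-t_\B)/T\rfloor$.
\end{proof}

\begin{example}
The radius $J(T)/(1-\beta(T))$ is less than half of the one in \cite{CP},
and cannot be reduced in general. Take $\HH=\V=\R$, $R_0=2$ and
$$S(t)x=\e^{-t}x+1-\e^{-t},\quad V_x(t)y=\e^{-t}y,\quad U_x(t)=S(t).$$
Here $\alpha(t)=\beta(t)=1-J(t)=\e^{-t}$. The radius equals $1$, and
$\A=\{1\}$.
\end{example}

\section{The Strongly Damped Wave Equation}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $A=-\Delta$ be
the Dirichlet Laplacian on $L^2(\Omega)$, with first eigenvalue $\lambda_1$.
Given $f\in L^2(\Omega)$, we study
\begin{equation}
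\label{SDWE}
Lu+\varphi(u)=f,\qquad\text{where}\quad Lu:=u_{tt}+Au_t+Au.
\end{equation}
The assumptions on $\varphi:\R\to\R$ are those of \cite{CP}, namely
\begin{gather}
\label{GROW}
|\varphi(s)-\varphi(\sigma)|\leq c|s-\sigma|(1+|s|^4+|\sigma|^4),\\
\label{DISS}
\liminf_{|s|\to\infty}\frac{\varphi(s)}{s}>-\lambda_1.
\end{gather}
In particular, $|\varphi(s)|\leq c(1+|s|^5)$.

\subsection*{Notation}
We write $H^r$ for the domain of $A^{r/2}$, with norm $\|\cdot\|_r$ and
inner product $\la\cdot,\cdot\ra_r$, and $\HH^r=H^{r+1}\times H^r$. The
index $0$ is dropped, and only integer values of $r$ will occur. We use the
embeddings $H^1\subset L^6$ and $L^{6/5}\subset H^{-1}$, and Agmon's
inequality (see \cite{TEM})
\begin{equation}
\label{AGMON}
\|w\|_{L^\infty}^2\leq c\|w\|_1\|w\|_2,\quad\forall w\in H^2.
\end{equation}

Two basic facts are taken from \cite{PS}, as they are in \cite{CP}.

\smallskip
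\noindent
$\diamond$ For each $x\in\HH$, equation \eqref{SDWE} has a unique solution
$S(t)x=(u(t),u_t(t))$ with initial value $x$, continuous in $\HH$ and with
$u_t\in L^2_{\rm loc}(\R^+;H^1)$. The maps $S(t)$ are continuous on $\HH$.

\smallskip
\noindent
$\diamond$ The semigroup $S(t)$ has an absorbing ball $\B_0=B_\HH(R_0)$.

\smallskip
\noindent
Setting $\Phi(s)=\int_0^s\varphi$, multiplication of \eqref{SDWE} by $u_t$
gives
$$\ddt\Big[\|S(t)x\|_\HH^2+2\int_\Omega\Phi(u)-2\la f,u\ra\Big]
+2\|u_t\|_1^2=0.$$
By \eqref{DISS}, $2\Phi(s)\geq-\lambda s^2-c$ for some
$\lambda\in(0,\lambda_1)$, while $|\Phi(s)|\leq c(1+s^6)$. Hence, for some
$Q\in\II$,
\begin{equation}
\label{ENERGY}
\sup_{t\geq0}\|S(t)x\|_\HH^2+\int_0^\infty\|u_t(t)\|_1^2\,\dd t
\leq Q(\|x\|_\HH).
\end{equation}

From here on, $c,c_1,c_2$ are positive constants determined by
$\Omega,\varphi,f$ and $R_0$. They do not depend on $x\in\B_0$, on time, or
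on the levels $k$ and $m$ introduced below.

We first record the standard linear estimate, obtained with the functional
used in \cite{PS}.

\begin{lemma}
\label{LIN}
There is $\delta>0$ with the following property. If $r\in\{0,1\}$ and
$F\in L^2_{\rm loc}(\R^+;H^{r-1})$, the solution $\xi=(p,p_t)$ of $Lp=F$
with $\xi(0)\in\HH^r$ belongs to $C(\R^+,\HH^r)$, and
$$\|\xi(t)\|_{\HH^r}^2\leq c\,\e^{-\delta t}\|\xi(0)\|_{\HH^r}^2
+c\int_0^t\e^{-\delta(t-s)}\|F(s)\|_{r-1}^2\,\dd s.$$
\end{lemma}

\begin{proof}
For small $\eps\in(0,1)$, the functional
$\Lambda=\|\xi\|_{\HH^r}^2+\eps\|p\|_{r+1}^2+2\eps\la p_t,p\ra_r$
is equivalent to $\|\xi\|_{\HH^r}^2$, and
\begin{align*}
\ddt\Lambda+2\eps\|p\|_{r+1}^2+2\|p_t\|_{r+1}^2-2\eps\|p_t\|_r^2
&=2\la F,p_t+\eps p\ra_r\\
&\leq\eps\|p\|_{r+1}^2+\|p_t\|_{r+1}^2+2\|F\|_{r-1}^2.
\end{align*}
If $2\eps<\lambda_1$, this gives
$\ddt\Lambda+\delta\Lambda\leq2\|F\|_{r-1}^2$, and we integrate. Expansion
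in the eigenfunctions of $A$ justifies the computation, and provides
existence, uniqueness and continuity.
\end{proof}

Next, we show that the large values of $u$ contribute little on average. For
$x\in\B_0$ and $k\geq1$, let
$$\theta(t)=\int_{\{|u(t)|>k\}}|u(t)|^6.$$
Note that $\theta(t)\leq c$, by \eqref{ENERGY}.

\begin{lemma}
\label{TAIL}
For all $k$ larger than a constant depending only on $\varphi$ and
$\lambda_1$,
$$\int_s^t\theta(\tau)\,\dd\tau\leq c+ck^{-2}(t-s),
\quad\forall t\geq s\geq0.$$
\end{lemma}

\begin{proof}
Put $q=(|u|-k/2)^+\,{\rm sgn}\,u$. Then
$$\la u,q\ra_1=\|q\|_1^2\leq c,\qquad |q_t|\leq|u_t|,\qquad
\|q\|^2\leq(k/2)^{-4}\|u\|_{L^6}^6\leq ck^{-4}.$$
For large $k$, \eqref{DISS} implies $-\varphi(u)q\leq\lambda_1|u||q|$. Both
$u_t$ and $q$ lie in $L^2_{\rm loc}(\R^+;H^1)$ and have time derivatives in
$L^2_{\rm loc}(\R^+;H^{-1})$. We may thus test \eqref{SDWE} with $q$, getting
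\begin{align*}
\ddt\la u_t,q\ra+\|q\|_1^2
&=\la u_t,q_t\ra-\la u_t,q\ra_1+\la f-\varphi(u),q\ra\\
&\leq\tfrac12\|q\|_1^2+c\|u_t\|_1^2+ck^{-2}.
\end{align*}
Since $|u|\leq2|q|$ where $|u|>k$, we have
$\theta\leq c\|q\|_1^6\leq c\|q\|_1^2$. Integrating over $(s,t)$ and using
\eqref{ENERGY}, the claim follows.
\end{proof}

The next statement contains both Theorem~4.3 and Theorem~4.4 of \cite{CP}.
Its proof does not rely on Section~3.

\begin{theorem}
\label{WAVE}
For suitable $\varrho,\omega>0$ and $J\in\II$, every $R\geq0$ and $t\geq0$,
$$\dist_\HH\big(S(t)B_\HH(R),B_{\HH^1}(\varrho)\big)\leq J(R)\e^{-\omega t}.$$
In particular, $S(t)$ has a global attractor, bounded in $\HH^1$.
\end{theorem}

\begin{proof}
Let $x\in\B_0$. Given $k\geq1$ and a continuous function $m:\R^+\to\R^+$,
both to be chosen, let $\chi$ be the characteristic function of the set where
$|u|>\max\{k,m(t)\}$. Write
$$S(t)x=\eta(t)+\zeta(t)=(v(t),v_t(t))+(w(t),w_t(t)),$$
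where
$$
\begin{cases}
Lv=-\chi\varphi(u),\\
\eta(0)=x,
\end{cases}
\qquad
\begin{cases}
Lw=f-(1-\chi)\varphi(u),\\
\zeta(0)=0.
\end{cases}
$$
The right-hand sides are known functions, bounded by $c$ in $L^{6/5}$. So
$\|w\|_1\leq c$, by Lemma~\ref{LIN} with $r=0$.

\smallskip
\noindent
{\it The regular part.} Where $k<|u|\leq m$ we have
$|\varphi(u)|^2\leq cm^4|u|^6$. Therefore
$$\|f-(1-\chi)\varphi(u)\|^2\leq c(k^{10}+\theta m^4).$$
By \eqref{AGMON}, $\|w\|_{L^\infty}^4\leq c\|w\|_2^2$. Thus
Lemma~\ref{LIN} with $r=1$ gives
\begin{equation}
\label{REG}
\|\zeta(t)\|_{\HH^1}^2+\big(2\|w(t)\|_{L^\infty}\big)^4
\leq c_1\int_0^t\e^{-\delta(t-s)}\big[k^{10}+\theta(s)m(s)^4\big]\dd s.
\end{equation}
As neither $c_1$ nor $\theta$ depends on $m$, we can {\it define} $m$ by
requiring that the right-hand side equal $m(t)^4$. This amounts to the linear
equation $\mu'+\delta\mu=c_1(k^{10}+\theta\mu)$, $\mu(0)=0$, for $\mu=m^4$,
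whose solution is
\begin{equation}
\label{LEVEL}
m(t)^4=c_1k^{10}\int_0^t
\exp\Big(-\delta(t-s)+c_1\int_s^t\theta\Big)\dd s.
\end{equation}
With this choice, \eqref{REG} implies
\begin{equation}
\label{DOM}
\|\zeta(t)\|_{\HH^1}\leq m(t)^2\quad\text{and}\quad
\|w(t)\|_{L^\infty}\leq\tfrac12m(t).
\end{equation}

\smallskip
\noindent
{\it The decaying part.} Where $\chi=1$, \eqref{DOM} gives $|w|\leq|u|/2$,
and so
\begin{equation}
\label{POINT}
|u|\leq2|v|\quad\text{and}\quad|\varphi(u)|\leq c|u|^4|v|.
\end{equation}
By H\"older's inequality and the bound $\theta\leq c$,
$$\|\chi\varphi(u)\|_{-1}^2\leq c\|\chi|u|^4\|_{L^{3/2}}^2\|v\|_{L^6}^2
\leq c\,\theta^{4/3}\|v\|_1^2\leq c\,\theta\|\eta\|_\HH^2.$$
We insert this in Lemma~\ref{LIN} with $r=0$, and apply Gronwall's lemma to
$\e^{\delta t}\|\eta(t)\|_\HH^2$. The result is
\begin{equation}
\label{DECAY}
\|\eta(t)\|_\HH^2\leq c\exp\Big(-\delta t+c_2\int_0^t\theta\Big).
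\end{equation}

\smallskip
\noindent
{\it Conclusion.} By Lemma~\ref{TAIL}, we can fix $k$, independent of $x$,
such that
$$(c_1+c_2)\int_s^t\theta\leq c+\tfrac{\delta}{2}(t-s).$$
Then \eqref{LEVEL} yields $m(t)^4\leq ck^{10}=:\varrho^2$. Setting
$\omega=\delta/4$, we read from \eqref{DOM} and \eqref{DECAY} that
$$\|\zeta(t)\|_{\HH^1}\leq\varrho\quad\text{and}\quad
\|\eta(t)\|_\HH\leq c\,\e^{-\omega t}.$$
This settles the case $R=R_0$. For any $R$, using this case after the
entering time of $B_\HH(R)$ and \eqref{ENERGY} before it, we see that
$$N(R)=\sup_{t\geq0}\,\e^{\omega t}\,
\dist_\HH\big(S(t)B_\HH(R),B_{\HH^1}(\varrho)\big)<\infty.$$
Since $N$ is nondecreasing, $J(R)=R+\int_R^{R+1}N$ has the required
properties. Finally, $B_{\HH^1}(\varrho)$ is a compact attracting set, so the
attractor exists and lies in it, as in Corollary~\ref{COR}.
\end{proof}

\begin{remark}
It is observed at the end of \cite{CP} that $\HH^1$ may be replaced by
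$H^2\times H^2$ when $\varphi\in C^1(\R)$. This also follows from
Lemma~\ref{LIN}, with no additional hypothesis. Let $x\in\B_0$, let
$\ell=\max\{k,\varrho^{1/2}\}$, and put
$$\tilde u=\max\{-\ell,\min\{u,\ell\}\},\qquad F=f-\varphi(\tilde u).$$
As $\varphi$ is Lipschitz on $[-\ell,\ell]$, both $\|F\|$ and $\|F_t\|$ are
bounded uniformly in $x$ and $t$. Let $p$ solve $Lp=F_t$ with null initial
data. Then
$$\tilde w(t)=A^{-1}F(0)+\int_0^tp(s)\,\dd s$$
solves $L\tilde w=F$. Lemma~\ref{LIN} with $r=1$, applied to $\tilde w$ and
to $p=\tilde w_t$, bounds $(\tilde w,\tilde w_t)$ in $H^2\times H^2$. On the
other hand,
$$L(u-\tilde w)=\varphi(\tilde u)-\varphi(u).$$
The right-hand side vanishes unless $|u|>\ell$, in which case $\chi=1$ and
\eqref{POINT} bounds its modulus by $c|u|^4|v|$. Its norm in $H^{-1}$ is
therefore at most $c\,\e^{-\omega t}$. By Lemma~\ref{LIN} with $r=0$,
$S(t)x-(\tilde w,\tilde w_t)$ decays in $\HH$ at the rate $\omega$, uniformly
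for $x\in\B_0$. Arbitrary bounded sets are treated as above.
\end{remark}

\end{document}
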